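\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{mainproblem}{Main Problem}
\newtheorem*{setup}{Setup}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

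\begin{document}

\title[Multiple transitivity with small stabilizers]{Infinite multiply transitive groups with small stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Tits, Hall and Yoshizawa, the stabilizer of $t$ points in an infinite $t$-transitive permutation group is infinite once $t\ge 4$. We show that it can be infinite cyclic for $t=4$ and $t=5$, and for no larger $t$. For every $t$ it can be free abelian of finite rank, and the least possible rank is $2^{(1+o(1))t}$. An exponential lower bound also holds for the Hirsch length of a finitely generated nilpotent or torsion-free polycyclic stabilizer.

The proof combines a free construction with a prescribed set stabilizer, an obstruction to elements of finite order that induce a cycle of prime length, and a criterion for such elements to exist.
\end{abstract}
\maketitle

\section{Introduction}

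The group $\PGL_2(F)$ is sharply $3$-transitive on the projective line over any field $F$, but sharp transitivity of higher degree is confined to finite sets. Jordan classified the finite examples \cite{Jo72}, and Tits \cite{Ti52} and Hall \cite{Ha54} proved that no infinite group is sharply $t$-transitive for $t\ge 4$. Hall allowed a four-point stabilizer of finite odd order. Yoshizawa then removed the parity condition: in an infinite $4$-transitive group, the stabilizer of four points is never finite \cite{Yo79}.

Later work on infinite groups has concentrated on degrees $2$ and $3$, where free constructions give many sharply transitive examples \cite{RST17,TZ16,Te16}; see \cite{Te26} for a recent survey. Here we return to $t\ge 4$ and ask how large the stabilizer has to be.

\subsection{The problem}
All actions are on the left, and $\Fix(g)$ denotes the set of fixed points of $g$. The \emph{rank} of a torsion-free abelian group $K$ is $\dim_\Q K\otimes\Q$.

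\begin{definition*}
A group is a \emph{$t$-point stabilizer} if it is isomorphic to the pointwise stabilizer of $t$ distinct points in a $t$-transitive permutation group on an infinite set.
\end{definition*}

Thus no finite group is a $t$-point stabilizer for $t\ge 4$. The next groups to consider are $\Z$, the groups $\Z^r$, and polycyclic groups.

\begin{mainproblem}
Does the theorem of Tits, Hall and Yoshizawa extend to abelian stabilizers of finite rank? If not, determine how the least rank of a torsion-free abelian $t$-point stabilizer grows with $t$.
\end{mainproblem}

The formulation is ours, and we know of no earlier result on the problem beyond the case of a finite stabilizer.

\subsection{The theorem}
The first question has a negative answer for every $t$, and we answer the second up to a subexponential factor. The lower bounds are expressed through the numbers
\[
d(p)=1+\frac{p-4}{2p}\binom{2p-2}{p-1}\qquad(p\ge 5\text{ prime}),
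\]
which begin $d(5)=8$, $d(7)=199$, $d(11)=58787$. One of the bounds applies to the following class.

\begin{definition*}
A polycyclic-by-finite group has \emph{normal torsion} if its elements of finite order form a subgroup, which is then finite and characteristic.
\end{definition*}

Finite groups, finitely generated nilpotent groups and torsion-free polycyclic groups all have normal torsion.

\begin{maintheorem}
Let $t\ge 4$.
\begin{enumerate}
\item There is a $t$-transitive group on a countably infinite set in which the stabilizer of $t$ points is free abelian of rank at most $t^22^t$ and the stabilizer of any $t+1$ points is trivial. If $t\le 5$, the rank can be taken to be $1$.
\item If a $t$-point stabilizer is torsion-free abelian of finite rank $r$, then $t\le\max(5,r+1)$, and $r\ge d(p)$ for every prime $p$ with $5\le p\le t/2$.
\item If a $t$-point stabilizer is polycyclic-by-finite with normal torsion and has Hirsch length $r$, then $r\ge d(p)$ for every prime $p$ with $5\le p\le t/3$.
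\end{enumerate}
\end{maintheorem}

We have $d(p)=2^{2p-O(\log p)}$, and the largest prime below $x$ is $x-o(x)$. This gives the following.

\begin{maincorollary}
Let $t\ge 4$.
\begin{itemize}
\item The group $\Z$ is a $t$-point stabilizer if and only if $t\le 5$.
\item The least rank of a torsion-free abelian $t$-point stabilizer is $2^{(1+o(1))t}$.
\item A finitely generated nilpotent or torsion-free polycyclic $t$-point stabilizer has Hirsch length at least $2^{(2/3-o(1))t}$.
\end{itemize}
\end{maincorollary}

\subsection{The strategy}\label{s.strategy}
Let $G$ be $t$-transitive on an infinite set $X$, and let $S=\{1,\dots,t\}$ be a subset of $X$. Write $N$ for the setwise stabilizer of $S$ and $K$ for its pointwise stabilizer. Everything turns on the torsion in the extension
\[
1\longrightarrow K\longrightarrow N\longrightarrow \Sym(t)\longrightarrow 1 .
\]

Proposition~\ref{prop.realize} realizes every countable extension with sufficiently little torsion. For part (1) of the Theorem it then suffices to exhibit suitable groups $N$. The construction iterates HNN extensions, as in \cite{RST17,TZ16,Te16}. Related free constructions, of multiply transitive groups whose elements have few fixed points and of sharply $k$-homogeneous groups, can be found in \cite{Ca96,dS25}.

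Proposition~\ref{prop.obstruct} goes the other way. If $K$ is small and $p$ is a prime that is not too close to $t$, then no element of finite order in $N$ induces a $p$-cycle on $S$. As in Jordan's argument, we study the centralizer of such an element and its action on the element's cycles.

Proposition~\ref{prop.lift} shows that such an element does exist when $K$ has rank less than $d(p)$. Bounding $t$ through the action of a symmetric group on a pointwise stabilizer goes back to Wielandt \cite{Wi60}. The comparison of that action with a dimension of the stabilizer is used for groups of finite Morley rank in \cite{BC08,AW24}. In our setting the action alone gives a linear bound, and the exponential bound comes from the class of the extension. Block theory has been applied in the same way to torsion-free crystallographic groups \cite{Pl89,HS91}.

\subsection{Regarding normal torsion}
Normal torsion enters once, in Proposition~\ref{prop.obstruct}(2). It ensures that a certain finite $p$-group is too large to embed in $K$, and therefore has finitely many fixed points. We do not know whether part (3) of the Theorem holds for all polycyclic-by-finite stabilizers, or whether $t/3$ can be replaced there by $t/2$.

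\section{Three ingredients}

The three propositions of this section are independent of one another. They concern the realization of a given set stabilizer (Section~\ref{s.realize}), restrictions on its torsion (Section~\ref{s.obstruct}), and torsion in abstract extensions of symmetric groups (Section~\ref{s.lift}).

\subsection{Prescribing the stabilizer of a set}\label{s.realize}

\begin{proposition}\label{prop.realize}
Let $t\ge 2$, and let $N$ be a countable group acting on $S=\{1,\dots,t\}$ with image $\Sym(t)$ and torsion-free kernel $K$. Assume that, for every prime $p$, each element of order $p$ in $N$ fixes fewer than $p$ points of $S$.

Then there is a $t$-transitive group on a countably infinite set containing $S$ in which $N$ is the setwise stabilizer of $S$, $K$ is its pointwise stabilizer, and no nontrivial element fixes $t+1$ points.
\end{proposition}

We approach the desired action through the following class.

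\begin{definition*}
Let $G\ge N$ be a countable group acting on a countably infinite set $X\supseteq S$, extending the action of $N$ on $S$. The pair $(G,X)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] the setwise stabilizer of $S$ is $N$;
\item[(A2)] every nontrivial element with at least $t$ fixed points is conjugate into $K$, and $\Fix(g)=S$ for every nontrivial $g\in K$;
\item[(A3)] every finite subgroup is conjugate into $N$, and $\Fix(g)\subseteq S$ for every nontrivial $g\in N$ of finite order.
\end{itemize}
\end{definition*}

\begin{lemma}\label{lem.step}
Let $(G,X)$ be admissible and let $T$ be a $t$-subset of $X$. Then $(G,X)$ extends to an admissible pair $(\tilde G,\tilde X)$ in which $T$ lies in the orbit of $S$.
\end{lemma}

\begin{proof}
Assume that $T$ is not already in the orbit of $S$, and let $F$ be its setwise stabilizer. By (A2), only the identity fixes $T$ pointwise, so $F$ is finite. By (A3), we may replace $T$ by a translate and assume $F\le N$. Let $Z$ be the set of points of $X$ with nontrivial stabilizer in $F$.

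\begin{claim}\label{cl.beta}
$Z\subseteq S\cap T$, and there is an $F$-equivariant bijection $\beta\colon T\to S$.
\end{claim}
\begin{proofclaim}
The set $Z$ is the union of the sets $\Fix(g)$ for $g\in F$ of prime order. Let $g\in F$ have prime order $p$. By (A3), $\Fix(g)\subseteq S$, so $|\Fix(g)|$ is less than $p$ and congruent to $t$ modulo $p$. Since $T$ is $g$-invariant, $|\Fix(g)\cap T|$ is also congruent to $t$. Hence $\Fix(g)\subseteq T$. Now $S\setminus Z$ and $T\setminus Z$ are free $F$-sets of the same size, which gives $\beta$.
\end{proofclaim}

Let
\[
\tilde G=\langle G,s\mid sf=fs\text{ for }f\in F\rangle .
\]
We use its Bass--Serre tree \cite{Ser80}. The vertices are the cosets $\gamma G$, and the edge $\gamma F$ is directed from $\gamma G$ to $\gamma sG$. Write $v_0$ for the vertex $G$.

The induced $\tilde G$-set $\tilde G\times_G X$ is a disjoint union of copies $X_v$ of $X$, one for each vertex, where $X_{\gamma G}=\{[\gamma,x]:x\in X\}$. Let $\tilde X$ be its quotient by the identifications
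\[
[\gamma s,x]=[\gamma,\beta(x)]\qquad(\gamma\in\tilde G,\ x\in T).
\]
Since $\beta$ is equivariant, the identifications made for a given $\gamma$ depend only on the edge $e=\gamma F$. They glue a $t$-subset at one end of $e$ bijectively to a $t$-subset at the other. Call the resulting set $X_e$.

Because the gluing is along a tree, each $X_v$ embeds in $\tilde X$, and we identify $X$ with $X_{v_0}$. For $x\in\tilde X$, the vertices $v$ with $x\in X_v$ and the edges $e$ with $x\in X_e$ form a subtree $\mathcal T_x$. By construction $sT=S$, so it remains to check admissibility.

\begin{claim}\label{cl.edges}
If $v$ is the terminal vertex of $e$ and $e'\neq e$ is another edge at $v$, then $X_e\ne X_{e'}$.
\end{claim}
\begin{proofclaim}
We may take $v=v_0$. The edges ending at $v_0$ are the $gs^{-1}F$ with $gF\in G/F$. They carry the sets $gT$, which are distinct because $F$ is the full stabilizer of $T$. The edges starting at $v_0$ carry the sets $gS$, which lie in a different $G$-orbit.
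\end{proofclaim}

\begin{claim}\label{cl.A1}
The setwise stabilizer of $S$ in $\tilde G$ is $N$.
\end{claim}
\begin{proofclaim}
Every edge $e$ of the subtree $\bigcap_{x\in S}\mathcal T_x$ has $X_e=S$. Those at $v_0$ start at $v_0$, and their terminal vertices are leaves by Claim~\ref{cl.edges}. So the subtree is a star directed away from $v_0$. An element stabilizing $S$ preserves this directed star. It therefore fixes $v_0$ and lies in $G$, where (A1) applies.
\end{proofclaim}

\begin{claim}\label{cl.fix}
An element of $\tilde G$ that fixes no vertex has fewer than $t$ fixed points in $\tilde X$. A nontrivial element of $G$ has no fixed points in $\tilde X\setminus X$.
\end{claim}
\begin{proofclaim}
If $g$ fixes $x$, then it preserves $\mathcal T_x$. Suppose first that $g$ fixes no vertex. Then its axis lies in every $g$-invariant subtree, so $\Fix(g)\subseteq X_e$ for every edge $e$ of the axis. By Claim~\ref{cl.edges} these $t$-sets are not all equal.

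Now suppose that $1\neq g\in G$ fixes a point $x\notin X$. Let $v$ be the vertex of $\mathcal T_x$ nearest to $v_0$, and let $e$ be the last edge of the path from $v_0$ to $v$. Then $g$ fixes $e$, and $x\notin X_e$. However, since $Z\subseteq S\cap T$, a nontrivial element fixing $e$ has all of its fixed points in $X_v$ inside $X_e$, whichever end of $e$ the vertex $v$ is. This is a contradiction.
\end{proofclaim}

Claim~\ref{cl.A1} is (A1). An element or subgroup that fixes a vertex is conjugate into $G$, and every finite subgroup fixes a vertex. So (A2) and (A3) pass from $(G,X)$ to $(\tilde G,\tilde X)$ by Claim~\ref{cl.fix}.
\end{proof}
\setcounter{claim}{0}

\begin{proof}[Proof of Proposition~\ref{prop.realize}]
The action of $N$ on the disjoint union of $S$ and countably many regular orbits is admissible. So is the union of any countable increasing chain of admissible pairs. Repeated use of Lemma~\ref{lem.step} thus extends a given admissible pair to one in which all of the original $t$-subsets lie in the orbit of $S$.

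Do this countably many times and take the union. The result is an admissible pair $(G,X)$ that is transitive on $t$-subsets. It is $t$-transitive because $N$ induces $\Sym(t)$ on $S$. By (A2), no nontrivial element fixes $t+1$ points, and in particular the action is faithful.
\end{proof}

\subsection{Elements of finite order inducing a cycle}\label{s.obstruct}

\begin{setup}
In this subsection $G$ is a $t$-transitive permutation group on an infinite set $X$, and $S$, $N$, $K$ are as in Section~\ref{s.strategy}.
\end{setup}

\begin{proposition}\label{prop.obstruct}
Let $p$ be an odd prime, and assume one of the following:
\begin{enumerate}
\item $t\ge 2p$, and $K$ is a nontrivial torsion-free abelian group with $K/pK$ finite;
\item $t\ge 3p$, and $K$ is polycyclic-by-finite with normal torsion.
\end{enumerate}
Then no element of finite order in $N$ induces a $p$-cycle on $S$.
\end{proposition}

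We use some standard properties of polycyclic groups, the first of which is due to Mal'cev.

\begin{fact}[see \cite{Seg83}]\label{fact.poly}
Let $H$ be polycyclic-by-finite.
\begin{enumerate}
\item Every subgroup of $H$ is an intersection of subgroups of finite index. In particular, $H$ is residually finite.
\item $H$ has finitely many conjugacy classes of finite subgroups.
\item If $H$ is infinite, it has a nontrivial free abelian normal subgroup.
\end{enumerate}
\end{fact}

Both cases of Proposition~\ref{prop.obstruct} start from the observation that a finite subgroup has a large centralizer.

\begin{lemma}\label{lem.orbits}
Let $E\le G$ be finite. Assume either that $K$ is polycyclic-by-finite, or that $|E|=p$ and $K$ is torsion-free abelian with $K/pK$ finite. Then $C_G(E)$ has finitely many orbits on the $t$-tuples that enumerate $E$-invariant $t$-subsets of $X$.
\end{lemma}

\begin{proof}
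For such a tuple $\tau$, choose $g_\tau\in G$ taking $\tau$ to $(1,\dots,t)$. Conjugation by $g_\tau$ is a homomorphism $E\to N$. Suppose the homomorphisms attached to $\tau$ and $\tau'$ are conjugate under $K$. After multiplying $g_{\tau'}$ on the left by an element of $K$, they are equal. Then $g_{\tau'}^{-1}g_\tau$ centralizes $E$ and takes $\tau$ to $\tau'$.

It therefore suffices to show that there are finitely many $K$-classes of homomorphisms $E\to N$. In the first case this follows from Fact~\ref{fact.poly}(2), since $K$ has finite index in $N$. In the second, the $K$-classes of lifts of a given homomorphism $E\to\Sym(t)$, if there are any, are in bijection with $H^1(E,K)$. This group is killed by $p$. The exact sequence $0\to K\xrightarrow{p}K\to K/pK\to0$ then shows that it is a quotient of the finite group $H^0(E,K/pK)$.
\end{proof}

The abelian case needs two more lemmas.

\begin{lemma}\label{lem.fixedvector}
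Let $p$ be an odd prime. A product $z$ of two disjoint $p$-cycles fixes a nonzero vector in every nonzero $\Q\Sym(2p)$-module.
\end{lemma}

\begin{proof}
We may assume the module is simple, with character $\chi$. The nontrivial powers of $z$ are conjugate, so its fixed space has dimension
\[
\frac{\chi(1)+(p-1)\chi(z)}{p}.
\]
A partition of $2p$ has at most two rim hooks of length $p$, and a partition of $p$ has at most one. Hence $|\chi(z)|\le 2$ by the Murnaghan--Nakayama rule. If the fixed space is zero, then $\chi(1)\le 2p-2$. Every nonlinear irreducible character of $\Sym(2p)$ has degree at least $2p-1$ \cite{JK81}, so $\chi$ is linear. But then $\chi(z)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.abelianstab}
Let $C$ be a permutation group on a nonempty set $\Omega$ with finitely many orbits on $\Omega^2$ and with torsion-free abelian point stabilizers. Then $C_y\cap C_{y'}=1$ for some $y,y'\in\Omega$.
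\end{lemma}

\begin{proof}
Suppose not, and let $H$ be a point stabilizer. For $g\in C$, put $D_g=\langle H,gHg^{-1}\rangle$. The nontrivial group $H\cap gHg^{-1}$ is central in $D_g$.

There are finitely many $(H,H)$-double cosets, so only finitely many subgroups occur as $D_g$. If $D_g=D$, then $Dg=DgH$ is a union of $(H,H)$-double cosets, so only finitely many cosets $Dg$ arise in this way. Thus $C$ is a finite union of cosets of the groups $D_g$. By Neumann's covering lemma \cite{Ne54}, one of these groups, say $D$, has finite index in $C$.

Let $z\in H$ be a nontrivial central element of $D$, and let $m$ be the number of orbits of $D$ on $\Omega^2$, which is finite. For any $w\in\Omega$ there are $0\le i<j\le m$ such that $(w,z^iw)$ and $(w,z^jw)$ lie in the same $D$-orbit. An element of $D$ fixing $w$ also fixes $z^iw$, so $z^iw=z^jw$. Hence $z^{m!}=1$, although $H$ is torsion-free.
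\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.obstruct}]
Suppose that $a\in N$ has finite order and induces a $p$-cycle on $S$.

\begin{claim}
Hypothesis (1) does not hold.
\end{claim}
\begin{proofclaim}
Assume it does. Since $K$ is torsion-free, $a$ has order $p$ and is not conjugate into $K$. So $Z=\Fix(a)$ satisfies $t-p\le|Z|<t$. Let $C$ be the pointwise stabilizer of $Z$ in $C_G(a)$. It has finite index in $C_G(a)$ and is faithful on $\Omega=X\setminus Z$. For $y\in\Omega$, the group $C_y$ fixes every point of $Z\cup\langle a\rangle y$. This set has at least $t$ points, so $C_y$ is torsion-free abelian.

Fix $Z_0\subseteq Z$ of size $t-2p$. If $y,y'\in\Omega$ lie in different cycles of $a$, then
\[
T=Z_0\cup\langle a\rangle y\cup\langle a\rangle y'
\]
is an $a$-invariant $t$-set. By Lemma~\ref{lem.orbits}, $C$ has finitely many orbits on such pairs $(y,y')$. It then has finitely many orbits on $\Omega$, hence on the remaining pairs $(y,a^iy)$, and hence on $\Omega^2$.

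For $T$ as above, the pointwise stabilizer of $T$ is a nonzero torsion-free $\Z\Sym(T)$-module, and $a$ induces a product of two disjoint $p$-cycles on $T$. By Lemma~\ref{lem.fixedvector}, some nontrivial element of this stabilizer commutes with $a$. A nontrivial power of that element lies in $C$, so $C_y\cap C_{y'}\ne1$. Points in the same cycle of $a$ have the same stabilizer in $C$, so $C_y\cap C_{y'}\neq 1$ for all $y,y'\in\Omega$. This contradicts Lemma~\ref{lem.abelianstab}.
\end{proofclaim}

\begin{claim}
Hypothesis (2) does not hold.
\end{claim}
\begin{proofclaim}
Assume it does. Let $F$ be the torsion subgroup of $K$, and let $P$ be a Sylow $p$-subgroup of the finite group $F\langle a\rangle$. Then $P$ fixes $t-p$ points of $S$. Its order exceeds that of every finite $p$-subgroup of $K$, so it fixes fewer than $t$ points of $X$.

Take a subnormal series from $1$ to $P$ with factors of order $p$. It has consecutive terms $Q\trianglelefteq E$ such that $Y=\Fix(Q)$ is infinite and $Z=\Fix(E)$ is finite. We have $|Z|\ge t-p$, and all orbits of $E$ on $Y\setminus Z$ have size $p$. Fix one such orbit $W$, and let $H$ be its pointwise stabilizer in $C_G(E)$. The group $H$ preserves the finite set $Z\cup W$, which has at least $t$ points. So a subgroup of finite index in $H$ is conjugate into $K$, and $H$ is polycyclic-by-finite.

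Put $\Omega=Y\setminus(Z\cup W)$, and fix $Z_0\subseteq Z$ of size $t-3p$. If $y,y'\in\Omega$ lie in different $E$-orbits, then $W\cup Z_0\cup Ey\cup Ey'$ is an $E$-invariant $t$-set. Enumerate it starting with $W$ in a fixed order, followed by $y$ and $y'$. An element of $C_G(E)$ that takes one such tuple to another lies in $H$. By Lemma~\ref{lem.orbits}, $H$ has finitely many orbits on these pairs, and therefore, as before, on $\Omega^2$.

Since $\Omega$ is infinite, some $H_y$ has infinite index in $H$. It has finitely many double cosets, so it lies in only finitely many subgroups of $H$. This contradicts Fact~\ref{fact.poly}(1).
\end{proofclaim}

The two claims prove the proposition.
\end{proof}
\setcounter{claim}{0}

\subsection{Lifting a cycle}\label{s.lift}

\begin{proposition}\label{prop.lift}
Let $p\ge5$ be prime, and let $1\to K\to N\to\Sym(t)\to1$ be an extension with $t\ge 2p-3$. Assume one of the following:
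\begin{enumerate}
\item $K$ is torsion-free abelian and $\dim_{\F_p}K/pK<d(p)$;
\item $K$ is polycyclic-by-finite of Hirsch length less than $d(p)$.
\end{enumerate}
Then some element of finite order in $N$ maps to a $p$-cycle.
\end{proposition}

The number $d(p)$ comes from the modular representation theory of $\Sym(2p-3)$.

\begin{fact}[see {\cite[Chapter~6]{JK81}} and {\cite[Chapter~V]{Al86}}]\label{fact.tree}
Let $p\ge5$ be prime and $p\le n<2p$. The principal $p$-block of $\Sym(n)$ has ordinary characters $\chi_0,\dots,\chi_{p-1}$, where the partition of $\chi_i$ is obtained from $(n-p)$ by adding a rim $p$-hook of leg length $i$. Its Brauer tree is the line with these vertices in this order and no exceptional multiplicity.

In particular, its simple $\F_p$-modules can be numbered $D_0=\F_p,D_1,\dots,D_{p-2}$ so that
\begin{itemize}
\item $\chi_i(1)=\dim D_{i-1}+\dim D_i$ for $1\le i\le p-2$;
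\item the projective cover of $D_0$ is uniserial with factors $D_0,D_1,D_0$;
\item the projective cover of $D_1$ has radical layers $D_1$, $D_0\oplus D_2$, $D_1$, and its radical is the sum of two uniserial modules, with factors $D_0,D_1$ and $D_2,D_1$.
\end{itemize}
\end{fact}

\begin{lemma}\label{lem.H2}
If $p\ge 5$ is prime and $V$ is an $\F_p\Sym(2p-3)$-module of dimension less than $d(p)$, then $H^2(\Sym(2p-3),V)=0$.
\end{lemma}

\begin{proof}
By the long exact sequence we may assume that $V$ is simple. By Fact~\ref{fact.tree}, the terms of degrees $0$, $1$, $2$ in the minimal projective resolution of $\F_p$ are the projective covers of $D_0$, $D_1$, $D_2$. So the cohomology group is $\Hom(D_2,V)$, and it suffices to check that $\dim D_2=d(p)$.

The partitions of $\chi_1$ and $\chi_2$ are $(p-1,p-2)$ and $(p-2,p-2,1)$. The hook length formula gives
\[
\chi_1(1)=\frac1p\binom{2p-2}{p-1},\qquad \chi_2(1)=\frac{p-2}{2}\,\chi_1(1).
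\]
Hence $\dim D_2=\chi_2(1)-\chi_1(1)+1=d(p)$.
\end{proof}

For polycyclic groups we apply Lemma~\ref{lem.H2} in finite quotients. The next lemma bounds the modules that occur there, and the one after it returns us to the infinite group.

\begin{lemma}\label{lem.series}
Let $N$ be polycyclic-by-finite of Hirsch length $r$, with no nontrivial finite normal subgroup, and let $p$ be an odd prime. Let $U$ be a subgroup of a finite quotient of $N$. Then every chief factor of $U$ that is a $p$-group has order at most $p^r$.
\end{lemma}

\begin{proof}
We first show, by induction on $r$, that $N$ has a normal series in which each factor is either free abelian of rank at most $r$ or a finite subgroup of $\GL_r(\Z)$. If $r=0$, then $N=1$. Otherwise let $A$ be a nontrivial free abelian normal subgroup, let $B/A$ be the largest finite normal subgroup of $N/A$, and put $C=C_B(A)$.

The center of $C$ has finite index, so $[C,C]$ is finite by Schur's theorem. It is normal in $N$, hence trivial. The torsion subgroup of $C$ is trivial for the same reason. Thus $C$ is free abelian, and $B/C$ is a finite group of automorphisms of $A$. Induction applies to $N/B$.

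A chief factor of $U$ is isomorphic to a section of one of the factors of this series. For the free abelian factors the required bound is clear. For the finite ones it follows from Minkowski's theorem that a finite $p$-subgroup of $\GL_r(\Z)$ has order at most $p^e$, where
\[
e=\sum_{i\ge0}\left\lfloor\frac{r}{p^i(p-1)}\right\rfloor\le\frac{rp}{(p-1)^2}\le r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.approx}
Let $N$ be polycyclic-by-finite, $N_0$ a normal subgroup of finite index, and $p$ a prime. Then $N$ has a normal subgroup $N_1\le N_0$ of finite index with the following property: whenever $x^p\in N_1$, there is $y\in xN_0$ with $y^p=1$.
\end{lemma}

\begin{proof}
We use induction on the Hirsch length, taking $N_1=1$ if $N$ is finite. Otherwise, by Fact~\ref{fact.poly}(3), $N$ has a nontrivial free abelian normal subgroup $A$, which we may take inside $N_0$. Since $N/A^p$ is residually finite and $A/A^p$ is finite, $N$ has a normal subgroup $M\le N_0$ of finite index with $M\cap A\le A^p$. Let $N_2/A$ be the subgroup given by induction for $N/A$ and $AM/A$, and put $N_1=N_2\cap M$.

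Suppose $x^p\in N_1$. By the choice of $N_2$, there is $x_1\in xAM$ with $x_1^p\in A$. Multiplying $x_1$ by an element of $A$, we may assume $x_1\in xM$. Then $x_1^p\in M\cap A$, so $x_1^p=b^p$ for some $b\in A$. The element $x_1$ commutes with $b^p$, and hence with $b$, because roots in $A$ are unique. So $y=x_1b^{-1}$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.lift}]
Passing to the preimage of $\Sigma=\Sym(2p-3)$, we may assume $t=2p-3$.

In case (1), Lemma~\ref{lem.H2} gives $H^2(\Sigma,K/pK)=0$. Since $K$ is torsion-free, multiplication by $p$ is then surjective on $H^2(\Sigma,K)$. So the class of the extension restricts to zero on every subgroup of order $p$, and a $p$-cycle lifts to an element of order $p$.

In case (2), let $F$ be the largest finite normal subgroup of $N$. If its image in $\Sigma$ is nontrivial, that image contains the alternating group, and we are done. Otherwise we may pass to $N/F$ and assume $F=1$. Take $N_1$ as in Lemma~\ref{lem.approx} for $N_0=K$.

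Let $U$ be minimal among the subgroups of $N/N_1$ that map onto $\Sigma$, and let $U_0$ be the kernel of $U\to\Sigma$. By minimality, $U_0$ lies in the Frattini subgroup of $U$, so it is nilpotent. Suppose that $p$ divides $|U_0|$. Then $U$ has a chief factor $V=U_0/U_1$ that is an elementary abelian $p$-group. It is an $\F_p\Sigma$-module of dimension less than $d(p)$, by Lemma~\ref{lem.series}. By Lemma~\ref{lem.H2}, $U/U_1$ splits over $V$, contrary to the minimality of $U$.

Thus $|U_0|$ is prime to $p$, and a $p$-cycle lifts to an element of order $p$ in $U$. By the choice of $N_1$, it lifts to an element of order $p$ in $N$.
\end{proof}

\section{Proof of the main result}

It remains to find groups to which Proposition~\ref{prop.realize} applies. We begin with the two degrees in which the kernel can be cyclic.

\begin{lemma}\label{lem.cyclic}
For $t\in\{4,5\}$, the group
\[
N=\{(n,g)\in\Z\times\Sym(t):\sgn g=(-1)^n\}
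\]
satisfies the hypotheses of Proposition~\ref{prop.realize}, with $K\cong\Z$.
\end{lemma}

\begin{proof}
The projection to $\Sym(t)$ is onto, with kernel $2\Z$. The elements of finite order form the subgroup $\{0\}\times\Alt(t)$. In $\Alt(t)$ an involution fixes at most one point, an element of order $3$ at most two, and an element of order $5$ none.
\end{proof}

For general $t$ we take $N$ to be torsion-free. Every finite group has a torsion-free extension by a lattice, by a theorem of Auslander and Kuranishi \cite{AK57}. The following variant keeps the rank small.

\begin{lemma}\label{lem.bieberbach}
For every $t\ge2$ there is an extension $1\to K\to N\to\Sym(t)\to1$ with $N$ torsion-free and $K$ free abelian of rank at most $t^22^t$.
\end{lemma}

\begin{proof}
For each subset $A\subseteq\{1,\dots,t\}$ of prime size, let $B_A$ be the free abelian group on symbols $[i]$ with $i\in A$. Let $C_A$ be the free abelian group on symbols $[i,j]$ with $i,j\in A$ distinct, and define $\partial\colon C_A\to B_A$ by $\partial[i,j]=[j]-[i]$. The image consists of the elements with coefficient sum $0$, so the kernel has rank $(|A|-1)^2$.

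The group $\Sym(t)$ acts on $B=\bigoplus_AB_A$ and $C=\bigoplus_AC_A$, and $\partial\colon C\to B$ is equivariant. Choose a basis element $b_A$ of each $B_A$, put $b=\sum_Ab_A$, and let
\[
N=\{(c,g)\in C\rtimes\Sym(t):\partial c=gb-b\}.
\]
This is a subgroup. It maps onto $\Sym(t)$ because every component of $gb-b$ has coefficient sum $0$. The kernel is $K=\ker\partial$, of rank $\sum_A(|A|-1)^2\le t^22^t$.

Suppose $(c,g)\in N$ has prime order $p$. Then $g$ has order $p$. Let $A$ be the support of one of its $p$-cycles, and let $c_A$ be the corresponding component of $c$. We have $(1+g+\dots+g^{p-1})c_A=0$. Since $\langle g\rangle$ permutes the basis of $C_A$ freely, $c_A=(g-1)u$ for some $u\in C_A$. Now $\partial c_A=(g-1)b_A$ shows that $g$ fixes $b_A-\partial u$. This element therefore has $p$ equal coefficients. But its coefficient sum is $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
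Part (1) follows by applying Proposition~\ref{prop.realize} to the groups of Lemmas~\ref{lem.cyclic} and~\ref{lem.bieberbach}. For the other parts, let $G$, $N$ and $K$ be as in Section~\ref{s.strategy}.

Suppose that $K$ is torsion-free abelian of finite rank $r$. By the theorem of Tits and Hall, $K\ne1$. Also $\dim_{\F_p}K/pK\le r$ for every prime $p$. If $5\le p\le t/2$ and $r<d(p)$, then Proposition~\ref{prop.lift}(1) produces an element that Proposition~\ref{prop.obstruct}(1) forbids. Hence $r\ge d(p)$.

Suppose next that $t\ge6$ and $r<t-1$. Every nontrivial complex representation of $\Alt(t)$ has degree at least $t-1$, so $K$ is central in the preimage $M$ of $\Alt(t)$. By Schur's theorem $[M,M]$ is finite, and it maps onto $\Alt(t)$. So an element of finite order induces a $3$-cycle, contrary to Proposition~\ref{prop.obstruct}(1). This proves (2).

Finally, suppose that $K$ is polycyclic-by-finite with normal torsion and has Hirsch length $r$. If $5\le p\le t/3$ and $r<d(p)$, then Proposition~\ref{prop.lift}(2) contradicts Proposition~\ref{prop.obstruct}(2). This proves (3).
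\end{proof}

\end{document}
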